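\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SN}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Repeated reselection in the game of best choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson, Jones and Kim introduced a secretary problem whose pool of candidates is filtered as the interviews proceed. They showed that a look-ahead strategy is optimal when there is one filtering step and it does not come too late. We prove that this strategy is optimal in every one-step game. It is also optimal for any number of steps, of any positions and strengths, provided that the last two parameters of the distribution satisfy $x_{N-1}\le c^*x_N$, where $c^*=1.31\ldots$ is explicit. The constant is sharp: for each larger ratio, the strategy fails to be optimal in some game with two steps.

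\medskip\noindent
We also show that in every reselect game, some positional strategy wins with probability greater than $1/e$. Finally, we answer the three closing questions of Hanson, Jones and Kim about one-step games.
\end{abstract}

\maketitle

\section{Introduction}

How should an interviewer play the game of best choice if the pool of candidates is narrowed again and again? Hanson, Jones and Kim \cite{HJK} proposed the following model. Fix $x_1,\dots,x_{N-1}\ge0$ and $x_N>0$ with sum $1$. The $N$ candidates have independent qualities, and the $i$th is uniform on the interval of length $x_i+\dots+x_N$ whose upper end is $1$. The player knows the parameters, sees only relative ranks, and wins by stopping at the best candidate. Each $i<N$ with $x_i>0$ is a {\bf reselection step}. With no such steps, this is the classical game \cite{GM}.

The {\bf look-ahead strategy} accepts a best-so-far candidate whenever doing so is at least as likely to win as accepting the next best-so-far candidate. The main theorem of \cite{HJK} (Theorem 6.3 there) makes this comparison explicit for a single reselection step $I$, and proves the strategy optimal when
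\begin{equation}\label{e:old}
I\le N-\sqrt{N+\tfrac54}+\tfrac12 .
\end{equation}
That paper leaves open the remaining one-step games and all games with several steps. We know of no later progress on either.

We remove \eqref{e:old}, and we prove that the look-ahead strategy is optimal in every reselect game with
\[ x_{N-1}\le c^*x_N,\qquad c^*=1.31\ldots. \]
Nothing is assumed about $x_1,\dots,x_{N-2}$. For instance, the condition holds whenever the step just before the final interview discards at most half of the current pool. One would like to drop this last condition too, but the resulting statement is false, and $c^*$ is exactly the point at which it begins to fail. We also show, with no condition at all, that the optimal probability of winning lies in $(1/e,\ 1/e+1/(Nx_N)]$.

As in \cite{HJK}, optimality comes from showing that the problem is in the monotone case of optimal stopping \cite{CRS}. For a player who sees the qualities themselves, Gnedin, Kozie\l{} and Sulkowska \cite{GKS} proved monotonicity for arbitrary independent observations, and Allaart and Islas \cite{AI} proved a sharp lower bound exceeding $1/e$. Lower bounds of $1/e$ are also known when the best-so-far events are independent; see Pfeifer \cite{Pf} and Bruss \cite{Br}. These results do not cover reselect games, where the qualities are hidden and those events are dependent.

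In Section~\ref{s:model} we write the look-ahead comparison as an integral against a log-concave density. Section~\ref{s:convex} proves that its sign persists as the game goes on, and identifies $c^*$. Section~\ref{s:pos} estimates the payoff of positional strategies. The main results, Theorems~\ref{t:main}, \ref{t:sharp} and \ref{t:e}, appear in Section~\ref{s:sol}, together with their consequences for one-step games.

\section{The general reselect model}\label{s:model}

\subsection{The game}

Assume $N\ge2$. We measure each candidate by distance from the top, in units of $x_N$. These {\bf depths} $Y_i$ are independent, and $Y_i$ is uniform on $[0,b_i]$, where
\[ b_i=\frac{x_i+\dots+x_N}{x_N},\qquad b_1\ge\dots\ge b_N=1. \]
Smaller depths are better. Put $M_k=\min(Y_1,\dots,Y_k)$, and call candidate $k$ a {\bf record} if $Y_k=M_k$. Throughout,
\[ \beta=b_{N-1}=1+x_{N-1}/x_N,\qquad \rho=1/\beta,\qquad a_+=\max(a,0). \]
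Integrals without limits are over $[0,\infty)$.

We use the terminology of \cite{HJK}. After $k$ interviews the player sees a {\bf prefix} $p\in\SN_k$, which is the relative order of the candidates so far, with value $k$ for the best. It is {\bf winnable} if candidate $k$ is a record. Its $k+1$ extensions of size $k+1$ are its {\bf children}, and $\bar p$ is the winnable child.

Let $S(p)$, $S^\circ(p)$ and $T^\circ(p)$ be the probabilities that $p$ occurs and the game is won by, respectively, accepting at $p$, rejecting at $p$ and then playing optimally, and rejecting at $p$ and then accepting the next record. A winnable $p$ is {\bf positive} if $S(p)\ge S^\circ(p)$. By backward induction, it is optimal to accept the first positive prefix. The game is {\bf strategically convex} if every winnable extension of a positive prefix is positive.

\subsection{The prefix densities}

For $p\in\SN_k$, let $f_p$ be the density of $M_k$ on the event that $p$ occurs, so that $\int f_p$ is the probability of $p$. For $c>0$ define
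\[ \T_cg(y)=\one_{[0,c)}(y)\int_y^\infty g . \]
Let $c_i=b_{p^{-1}(i)}$. Listed by value, the depths producing $p$ satisfy $y_1>\dots>y_k$ and $y_i<c_i$. Integrating out $y_1,\dots,y_{k-1}$ gives
\begin{equation}\label{e:fp}
f_p=\frac1{b_1\cdots b_k}\,\T_{c_k}\cdots\T_{c_2}\one_{[0,c_1)} .
\end{equation}
Nothing changes if $c_i$ is replaced by $\min(c_1,\dots,c_i)$. So $f_p$ depends only on the running maxima of $p^{-1}$, which are the bottom-to-top maxima of \cite{HJK}.

\begin{definition}
A function $g$ is {\bf admissible on $[0,a)$} if it vanishes on $[a,\infty)$, is positive and log-concave on $[0,a)$, and agrees there with a smooth function on $[0,a]$ satisfying $(-1)^ig^{(i)}\ge0$ for all $i$. For nonnegative $g$ and $h$, write $g\preceq h$ if $g=rh$ for some nonincreasing $r\ge0$.
\end{definition}

This is the likelihood ratio order, and the first part of the next lemma is standard \cite{SS}.

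\begin{lemma}\label{l:dens}
If $g$ and $h$ are admissible, then $\T_cg$ is admissible, $\T_cg\preceq g$, and $g\preceq h$ implies $\T_cg\preceq\T_ch$. Consequently, for $p\in\SN_k$ the density $f_p$ is admissible on $[0,b_k)$, and each child $q$ of $p$ satisfies $f_q\preceq f_p\one_{[0,b_{k+1})}$.
\end{lemma}
\begin{proof}
Let $G(y)=\int_y^\infty g$. By log-concavity, $G(y)/g(y)=\int g(y+z)/g(y)\,dz$ is nonincreasing on the support of $g$. Thus $G\preceq g$, and $(\log G)'=-g/G$ is nonincreasing. The derivatives of $G$ alternate in sign because $G'=-g$. If $g=rh$, then $\int_y^\infty g\big/\int_y^\infty h$ is the $h$-weighted average of $r$ over $[y,\infty)$, which is nonincreasing if $r$ is. All of this survives truncation to $[0,c)$.

Now \eqref{e:fp} shows that $f_p$ is admissible. Suppose the last value of $q$ is not $1$. Up to a constant, the formula for $f_q$ is then the one for $f_p$ with an extra operator $\T_{b_{k+1}}$ inserted. If the last value is $1$, then instead $\one_{[0,c_1)}$ is replaced by $\T_{c_1}\one_{[0,b_{k+1})}\preceq\one_{[0,c_1)}$. In both cases $f_q\preceq f_p$, and $f_q$ vanishes on $[b_{k+1},\infty)$.
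\end{proof}

\subsection{The payoff functions}

Suppose the best depth after $k$ interviews is $y\ge0$. Let $s_k(y)$ be the probability of no further record, and $t_k(y)$ the probability of exactly one. Then $s_N=1$ and $t_N=0$. Conditioning on $Y_{k+1}$ gives, with $b=b_{k+1}$,
\begin{equation}\label{e:rec}
\begin{aligned}
s_k(y)&=(1-y/b)_+\,s_{k+1}(y),\\
t_k(y)&=(1-y/b)_+\,t_{k+1}(y)+\frac1b\int_0^{\min(y,b)}s_{k+1}.
\end{aligned}
\end{equation}

\begin{definition}
Let $d_k=s_k-t_k$. For every $p\in\SN_k$, winnable or not, let
\[ \Delta(p)=\int f_p\,d_k . \]
\end{definition}

For winnable $p$ we have $\Delta(p)=S(p)-T^\circ(p)$. So the look-ahead strategy accepts the first winnable prefix with $\Delta(p)\ge0$. By \eqref{e:fp} and \eqref{e:rec}, this test requires only $O(N)$ integrations of piecewise polynomials.

\begin{lemma}\label{l:pay}
Let $k<N$, and on $[0,1]$ put $\sigma_i=(-1)^is_k^{(i)}/i!\ge0$.
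\begin{enumerate}
\item On $[0,1]$,
\[ t_k=\sum_{i\ge1}\frac{\sigma_iy^i}{i},\qquad t_k'=\sigma_1-\sum_{i\ge2}\frac{\sigma_iy^{i-1}}{i-1}. \]
\item On $[1,\infty)$, $s_k=0$, and $t_k$ is positive and nonincreasing.
\item Let $g=rh\preceq h$, with $g,h$ integrable and $\int h>0$. If $\int hd_k\ge0$, then $\int gd_k\ge0$. The conclusion is strict if $r$ is strictly decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
On $[0,1]$ we have $s_k(y)=\prod_{j>k}(1-y/b_j)$, so $\sigma_iy^i$ is the probability that exactly $i$ later depths are less than $y$. Given this, those depths are independent and uniform on $[0,y]$. As in \cite{GM}, the first of them is the best with probability $1/i$. This gives $t_k$, and $t_k'$ follows from $\sigma_i'=-(i+1)\sigma_{i+1}$.

Part (2) follows from \eqref{e:rec} by downward induction, since the integral there is a positive constant for $y\ge1$.

For (3), note that $\sigma_iy^i/s_k$ is the $i$th elementary symmetric function of the numbers $y/(b_j-y)$, $j>k$. Hence $t_k/s_k$ increases strictly from $0$ to $\infty$ on $[0,1)$. By (2), there is $z\in(0,1)$ with $d_k>0$ before $z$ and $d_k<0$ after $z$. Now integrate $(r-r(z))hd_k\ge0$.
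\end{proof}

\section{Convexity results}\label{s:convex}

We want to show that $\Delta(p)\ge0$ passes from a prefix to its winnable extensions. There is one argument for when at least three interviews remain, and another for when two remain. In this section $N\ge3$.

\subsection{An integral inequality}

From \eqref{e:rec}, $s_{N-2}=(1-y)_+(1-\rho y)_+$ and
\begin{equation}\label{e:two}
t_{N-2}(y)=\begin{cases}(1+\rho)y-\frac32\rho y^2&\text{if }0\le y\le1,\\ 1+\frac\rho2-\rho\min(y,\beta)&\text{if }y\ge1.\end{cases}
\end{equation}

\begin{lemma}\label{l:key}
Suppose $\beta\le12/5$ and $m\le N-2$, and let
\[ \psi(y)=y\,d_m(y)+\int_0^yt_m . \]
If $f$ is admissible on $[0,b)$ for some $b\ge\beta$, then $\int f\psi\ge0$.
\end{lemma}
\begin{proof}
Write $s=s_m$ and $t=t_m$. For $y\ne1$ let
\[ \chi=\psi-\Bigl(\frac{y^2s}2\Bigr)'=\int_0^yt-yt-\frac{y^2s'}2 . \]
Let $s_*,t_*,\psi_*,\chi_*$ be the corresponding functions for $m=N-2$. Then $s=Qs_*$, where $Q(y)=\prod_{m<i\le N-2}(1-y/b_i)_+$ is nonincreasing and convex. Put $a=-Q'(1^-)\ge0$. We reduce to the starred case and then compute.

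\smallskip
{\em Step 1: $E:=\chi-Q(1)\chi_*$ is nonnegative.}
On $(0,1)$, Lemma~\ref{l:pay}(1) gives
\[ \chi'=-y\Bigl(t'+s'+\frac{ys''}2\Bigr)=\sum_{i\ge3}\frac{\sigma_iy^i}{i-1}. \]
In particular $\chi_*=0$ there. By the Leibniz rule, $\sigma_3\ge-\rho Q'\ge\rho a$. Hence $E\ge0$ on $[0,1)$, and $E(1^-)\ge\rho a/8$.

At $y=1$, the function $\chi$ jumps by $s'(1^-)/2=Q(1)s_*'(1^-)/2$, so $E$ has no jump. For $y>1$ we have $E'=-y\,(t'-Q(1)t_*')$ wherever the derivatives exist. Beyond $\beta$ this is nonnegative, since $t_*$ is constant and $t$ is nonincreasing.

It remains to bound $E(z)$ for $1<z\le\beta$. Iterating \eqref{e:rec} shows that $t-Qt_*$ is nonincreasing on $[1,\infty)$. Since $t_*'=-\rho$ on $(1,\beta)$, on that interval
\[ E'(y)\ge-Q'(y)\,y\,t_*(y)-\rho y\,\bigl(Q(1)-Q(y)\bigr). \]
Integrate, write $Q(1)-Q(y)=\int_1^y(-Q')$, and exchange the order of integration. This gives
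\[ E(z)\ge\frac{\rho a}8+\int_1^z\bigl(-Q'(y)\bigr)\Bigl[y\,t_*(y)-\frac\rho2(z^2-y^2)\Bigr]dy . \]
The bracket is at least $(1+\rho/2)y-\rho y^2/2-\beta/2$. This concave function equals $1-\beta/2\ge-1/5$ at $y=1$, and $1/2$ at $y=\beta$. As $\beta-1\le7/5$, it is at least $-1/5+(y-1)/2$ on $[1,\beta]$. So its negative part has integral at most $1/25$. Since $0\le-Q'\le a$ on $(1,\beta)$ and $\rho\ge5/12$, we get $E(z)\ge a(\rho/8-1/25)\ge0$.

\smallskip
{\em Step 2: the reduction.}
Integrate by parts, and use Step 1 together with $-f'\ge0$ and $s\ge Q(1)s_*$:
\begin{align*}
\int f\psi&=\int_0^1(-f')\frac{y^2s}2+\int f\chi\\
&\ge Q(1)\Bigl[\int_0^1(-f')\frac{y^2s_*}2+\int f\chi_*\Bigr]=Q(1)\int f\psi_* .
\end{align*}

\smallskip
{\em Step 3: the starred case.}
We have $\psi_*=(y^2s_*/2)'$ on $[0,1)$. By \eqref{e:two}, $\psi_*=(\rho y^2-1)/2$ on $[1,\beta]$, and $\psi_*=(\beta-1)/2\ge0$ afterwards. Let $\Psi_1,\Psi_2,\Psi_3$ be the successive integrals of $\psi_*$ from $0$. Taking left limits at $\beta$,
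\[ \int f\psi_*\ge\int_0^\beta f\psi_*=\bigl(f\Psi_1-f'\Psi_2+f''\Psi_3\bigr)(\beta)-\int_0^\beta f'''\Psi_3 . \]
So it suffices to show that $\Psi_1(\beta)\ge0$, $\Psi_2(\beta)\ge0$, and $\Psi_3\ge0$ on $[0,\beta]$.

On $[0,1]$ we have $\Psi_1=y^2(1-y)(1-\rho y)/2\ge0$, so $\Psi_3\ge0$ there. Also $\Psi_2(1)=\frac1{24}-\frac\rho{40}$ and $\Psi_3(1)=\frac1{60}-\frac\rho{120}$. Therefore, for $0\le w\le\beta-1$,
\begin{equation}\label{e:poly}
120\,\Psi_3(1+w)=2+5w-10w^3+\rho\,(-1-3w+10w^3+5w^4+w^5).
\end{equation}
The right side is affine in $\rho$. At $\rho=1$ it is $1+2w+5w^4+w^5$, and at $\rho=2/5$ it is
\[ \tfrac1{40}\bigl[w(2w-3)^2(4w^2+32w+27)+(36w^2-91w+64)\bigr]. \]
Both are positive for all $w\ge0$, since $91^2<4\cdot36\cdot64$. Hence $\Psi_3\ge0$ on $[1,\beta]$. Finally, differentiate \eqref{e:poly} and put $w=\beta-1$, so that $1=\rho(1+w)$. This gives
\[ \Psi_1(\beta)=\frac{\rho w^3}6\ge0,\qquad 120\,\Psi_2(\beta)=\rho\Bigl[5\bigl(w^2-w-\tfrac12\bigr)^2+\tfrac34\Bigr]>0. \qedhere \]
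\end{proof}

\subsection{Convexity with at least three interviews left}

\begin{theorem}\label{t:early}
Suppose $\beta\le12/5$ and $p$ has size $k\le N-3$. If $\Delta(p)\ge0$, then $\Delta(q)\ge0$ for every child $q$ of $p$.
\end{theorem}
\begin{proof}
Write $b=b_{k+1}$, $d=d_{k+1}$ and $h=f_p\one_{[0,b)}$. By Lemmas~\ref{l:dens} and \ref{l:pay}(3), it suffices to prove $\int hd\ge0$. Suppose instead that $\int hd<0$. As $\mu\to\infty$, we have $\mu\int e^{-\mu y}hd\to h(0)>0$. So for some $\mu>0$, the function $f=e^{-\mu y}h$ satisfies $\int fd=0$. This $f$ is admissible on $[0,b)$.

Since $d_k<0$ on $[b,\infty)$, we have $\int hd_k\ge\Delta(p)\ge0$. Lemma~\ref{l:pay}(3) now gives $\int fd_k>0$.

On the other hand, let $\psi$ be as in Lemma~\ref{l:key} with $m=k+1$. For $y<b$, \eqref{e:rec} gives
\[ b\,d_k(y)=(b-y)\,d(y)-\int_0^ys_{k+1}=b\,d(y)-\int_0^yd-\psi(y). \]
Multiplying by $f$ and integrating,
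\[ b\int fd_k=b\int fd-\int(\T_bf)\,d-\int f\psi . \]
The first integral on the right is zero. The second is nonnegative by Lemma~\ref{l:pay}(3), because $\T_bf\preceq f$. The third is nonnegative by Lemma~\ref{l:key}. Thus $\int fd_k\le0$, a contradiction.
\end{proof}

\subsection{Convexity with two interviews left}

Let $p$ have size $N-2$. Then $f_{\bar p}=\rho\,\T_\beta f_p$, so
\begin{equation}\label{e:uv}
\Delta(p)=\int f_p\,u,\qquad\Delta(\bar p)=\rho\int f_p\,v,
\end{equation}
where $u=d_{N-2}$ and $v(y)=\int_0^{\min(y,\beta)}d_{N-1}$. These continuous functions depend only on $\beta$. Since $d_{N-1}=1-2\min(y,1)$, they are given by
\[ \begin{array}{lll}
u=1-2(1+\rho)y+\frac52\rho y^2,\quad& v=y-y^2\quad&\text{on }[0,1],\\[2pt]
u=\frac\rho2-1+\rho(y-1),& v=1-y&\text{on }[1,\beta],
\end{array} \]
and they are constant afterwards.

Exponential densities turn out to be the extreme case. For $\lambda>0$ let
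\[ U(\lambda,\beta)=\int\lambda e^{-\lambda y}u,\qquad V(\lambda,\beta)=\int\lambda e^{-\lambda y}v=\int_0^\beta e^{-\lambda y}d_{N-1}. \]
By Lemma~\ref{l:pay}(3), for fixed $\beta$,
\begin{equation}\label{e:cross}
\text{if $U$ or $V$ is nonnegative at $\lambda$, then it is positive at every $\lambda'>\lambda$.}
\end{equation}
Put $\eta=\eta(\lambda)=2(1-e^{-\lambda})/\lambda-1$. Direct integration gives
\begin{equation}\label{e:UV}
\lambda V=e^{-\lambda\beta}-\eta,\qquad \lambda\beta U=\frac{5\eta+1}2-2e^{-\lambda}-\lambda\beta\eta-e^{-\lambda\beta}.
\end{equation}
The function $\eta$ decreases from $1$ to $0$ on an interval $(0,\lambda_0)$, with $\lambda_0=1.59\ldots$. On this interval define
\[ B(\lambda)=-\frac{\log\eta}\lambda,\qquad \Phi(\lambda)=\frac{3\eta+1}2-2e^{-\lambda}+\eta\log\eta . \]

\begin{lemma}\label{l:const}
The function $B$ is an increasing bijection from $(0,\lambda_0)$ to $(1,\infty)$. The function $\Phi$ has a unique zero $\lambda^*$, and $\beta^*:=B(\lambda^*)<12/5$. If $\beta=B(\lambda)$, then $V(\lambda,\beta)=0$, and $U(\lambda,\beta)\le0$ exactly when $\beta\le\beta^*$.
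\end{lemma}
\begin{proof}
We have $V(\lambda,1)=\int_0^1e^{-\lambda y}(1-2y)\,dy>0$. By \eqref{e:UV}, $V$ decreases strictly in $\beta$ and vanishes at $B(\lambda)$, so $B(\lambda)>1$. Then \eqref{e:cross} shows that $B$ is strictly increasing. Its limits at the two ends are $1$ and $\infty$.

By \eqref{e:UV} again, the maximum of $\lambda\beta U$ over $\beta\ge1$ is attained at $B(\lambda)$ and equals $\Phi(\lambda)$. So by \eqref{e:cross}, $\Phi(\lambda)\ge0$ implies $\Phi(\lambda')>0$ for $\lambda'>\lambda$. It remains to evaluate $\Phi(1.51)=-0.003\ldots$, $\Phi(1.52)=0.004\ldots$ and $B(1.52)=2.35\ldots$.
\end{proof}

\begin{definition}
Let $c^*=\beta^*-1$. Numerically, $\lambda^*=1.514\ldots$ and $c^*=1.313\ldots$.
\end{definition}

\begin{theorem}\label{t:late}
Suppose $\beta\le\beta^*$ and $p$ has size $N-2$. If $\Delta(p)\ge0$, then $\Delta(\bar p)\ge0$.
\end{theorem}
\begin{proof}
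If $\beta=1$, then $v\ge0$ and we are done. Otherwise let $g=\lambda e^{-\lambda y}$ with $B(\lambda)=\beta$. By Lemma~\ref{l:const}, $\int gv=0$ and $\int gu\le0$. Let $r=f_p/g$, taking the left limit as its value at $b_{N-2}$. Then $r$ is log-concave, positive on $[0,\beta)$, and continuous on $[0,\beta]$.

Assume $\int f_pv<0$; we show that $\int f_pu<0$. First, $r(0)<r(1)$. Otherwise log-concavity would give $(r-r(1))v\ge0$ everywhere, and hence $\int f_pv\ge0$.

For $\alpha\ge\alpha_0:=\rho/(2\beta-2)$, let $h_\alpha=u-\alpha v$. On $[0,1]$ it is a quadratic with $h_\alpha(0)>0>h_\alpha(1)$, so it has a single zero $z_1$ there. On $[1,\beta]$ it is linear and increasing, with zero
\[ z_2=1+\frac{1-\rho/2}{\rho+\alpha}\le\beta . \]
Thus $h_\alpha\le0$ on $[z_1,z_2]$ and $h_\alpha\ge0$ elsewhere. Both zeros are continuous in $\alpha$, and $(z_1,z_2)\to(0,1)$ as $\alpha\to\infty$. At $\alpha=\alpha_0$ we have $z_2=\beta$, and $h_\alpha=0$ on $[\beta,\infty)$.

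If $r(z_1)\le r(z_2)$ at $\alpha_0$, take $\alpha=\alpha_0$. If not, then since $r(0)<r(1)$ we can choose $\alpha>\alpha_0$ with $r(z_1)=r(z_2)$. In both cases, log-concavity gives $r\le r(z_1)$ on $[0,z_1]$ and $r\ge r(z_1)$ on $[z_1,z_2]$. Beyond $z_2$, we have $h_\alpha=0$ in the first case and $r\le r(z_1)$ in the second. So $(r-r(z_1))h_\alpha\le0$ everywhere, and
\[ \int f_p\,h_\alpha\le r(z_1)\int g\,h_\alpha\le0 . \]
Therefore $\int f_pu\le\alpha\int f_pv<0$.
\end{proof}

\section{Estimates for positional strategies}\label{s:pos}

In this section the parameters $x_i$ are unrestricted. Let $W_n$ be the probability of winning with the {\bf positional} strategy that accepts the first record among the last $n$ candidates. Let $q_n$ be the probability that the best candidate is among the last $n$. We bound $W_n$ from below in terms of $q_n$.

With $\gamma$ denoting Euler's constant, define for $\lambda>0$
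\begin{align*}
F_n(\lambda)&=1-\int_0^\lambda e^{-y}(1-y/\lambda)^n\,dy=\int_0^1n(1-y)^{n-1}e^{-\lambda y}\,dy,\\
G_n(\lambda)&=-\int_0^\lambda e^{-y}(1-y/\lambda)^n(\gamma+\log y)\,dy .
\end{align*}
The function $F_n$ decreases from $1$ to $0$.

We use the following {\bf crossing argument} twice. Suppose $\phi\ge0$ is supported on an interval, $\phi(0)=1$, and $\phi^{1/\nu}$ is concave on that interval. Then for any $a>0$, the difference $\phi-(1-y/a)_+^\nu$ is first nonnegative and then nonpositive. If it has integral zero against some positive weight, it therefore has nonnegative integral against that weight times the decreasing function $-(\gamma+\log y)$.

\begin{lemma}\label{l:red}
If $1\le n<N$ and $F_n(\lambda)=q_n$, then $W_n\ge G_n(\lambda)$.
\end{lemma}
\begin{proof}
Put $k=N-n$, $s=s_k$ and $t=t_k$. Let $P(y)=\prod_{i\le k}(1-y/b_i)_+$, which is the probability that $M_k>y$. Then $q_n=\int_0^1P\cdot(-s')$ and $W_n=\int Pt'$. Choose $\mu>0$ with $\int_0^1e^{-\mu y}(-s')=q_n$. The difference $P-e^{-\mu y}$ vanishes at $0$ and at some $z\in(0,1)$. As $P$ is log-concave, this difference is nonnegative before $z$ and nonpositive after $z$.

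By Rolle's theorem, the polynomial $\sigma_1=-s'$ has only real roots $\zeta_j\ge1$. The ratio $i\sigma_i/\sigma_1$ is the $(i-1)$st elementary symmetric function of the numbers $1/(\zeta_j-y)$. So Lemma~\ref{l:pay}(1) shows that $t'/(-s')$ is nonincreasing on $(0,1)$. Let $C$ be its value at $z$. On $(1,\infty)$ we have $t'\le0=s'$. Hence $(P-e^{-\mu y})(t'+Cs')\ge0$ almost everywhere, and integrating gives
\begin{equation}\label{e:exp}
W_n\ge\int e^{-\mu y}t'=\int\mu e^{-\mu y}t .
\end{equation}

Next, define
\[ \LL s(y)=\int_0^y\frac{s(w)-s(y)}{y-w}\,dw . \]
We claim that $t_j\ge\LL s_j$ for all $j$. Both sides vanish for $j=N$. For $j<N$, put $b=b_{j+1}$ and $l(y)=(1-y/b)_+$. Then
\[ s_j(w)-s_j(y)=l(y)\bigl(s_{j+1}(w)-s_{j+1}(y)\bigr)+\bigl(l(w)-l(y)\bigr)s_{j+1}(w). \]
For $w<y$ we have $l(w)-l(y)\le(y-w)\one_{[0,b)}(w)/b$. The claim follows from \eqref{e:rec} by downward induction.

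If $s$ is replaced by $\one_{[0,a)}$, then $\LL s$ becomes $\log\frac y{y-a}$ for $y>a$ and $0$ for $y<a$. Using $\int e^{-y}(\gamma+\log y)\,dy=0$, we find in that case
\begin{equation}\label{e:euler}
\int\mu e^{-\mu y}\LL s=-\int e^{-y}s(y/\mu)(\gamma+\log y)\,dy .
\end{equation}
Our $s$ is a mixture of such indicators, so \eqref{e:euler} holds for it too. By \eqref{e:exp}, $W_n$ is at least the right side of \eqref{e:euler}.

Finally, $s(y/\mu)^{1/n}$ is a geometric mean of linear functions, so it is concave on its support. The functions $s(y/\mu)$ and $(1-y/\lambda)_+^n$ both have integral $1-q_n$ against $e^{-y}$. The crossing argument completes the proof.
\end{proof}

\begin{lemma}\label{l:gain}
If $n\ge2$ and $q=F_n(\lambda)\le2/e$, then
\[ G_n(\lambda)\ge H_n(q):=-(1-q)\log(1-q)+\frac{(1-q)q^2}{2n+3}. \]
\end{lemma}
\begin{proof}
Let $\phi=e^{-y}(1-y/\lambda)_+^n$ and $\nu=(n+\lambda)^2/n$. On $[0,\lambda)$,
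\[ \nu(\log\phi)''+\bigl((\log\phi)'\bigr)^2=\frac{(n+\lambda-y)^2-\nu n}{(\lambda-y)^2}\le0, \]
so $\phi^{1/\nu}$ is concave there. With $a=(1-q)(\nu+1)$, both $\phi$ and $(1-y/a)_+^\nu$ have integral $1-q$. The crossing argument and the beta integral give
\[ G_n(\lambda)\ge(1-q)\Bigl[-\log(1-q)+\frac{\Gamma'}{\Gamma}(\nu+2)-\log(\nu+1)\Bigr]. \]
We use the standard inequalities $\frac{\Gamma'}{\Gamma}(z+1)\ge\log(z+\frac12)$ and $\log(1+\frac1z)\ge1/(z+\frac12)$, valid for $z>0$. They show that the last two terms in the bracket add up to at least $1/(2\nu+\frac52)$.

To bound $\nu$, observe that
\[ (n+\lambda)q-n=\int_0^1n(1-y)^{n-1}\,\lambda ye^{-\lambda y}\,dy\le\frac1e . \]
Hence $(2\nu+\frac52)q^2\le2(n+1/e)^2/n+10/e^2\le2n+4/e+11/e^2<2n+3$.
\end{proof}

\begin{lemma}\label{l:window}
Let $\ell_1=1/e$, $\ell_2=0.489$, and $\ell_n=(1-1/e)\,n/(n+0.6)$ for $n\ge3$. If $n\ge2$ and $\ell_n\le F_n(\lambda)\le\frac n{n-1}\ell_{n-1}$, then $G_n(\lambda)>1/e$.
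\end{lemma}
\begin{proof}
Put $q=F_n(\lambda)$. In each case below $q\le2/e$, so Lemma~\ref{l:gain} applies.

Let $n\ge4$. Then $0.549\le q\le0.703$, so $(1-q)q^2\ge0.135$. Also $|1-q-1/e|\le0.38/(n+0.6)$. Expanding $-z\log z$ about $z=1/e$, with second derivative at least $-1/0.297$, gives
\[ H_n(q)-\frac1e\ge\frac{0.135}{2n+3}-\frac{0.244}{(n+0.6)^2}. \]
This is positive at $n=4$, and so for all $n\ge4$, since $(n+0.6)^2/(2n+3)$ is increasing.

Let $n=3$. Then $0.526\le q\le0.7335$. The function $H_3$ is concave on this interval and exceeds $0.3683>1/e$ at both ends.

Let $n=2$. We have $F_2(\lambda)=2(\lambda-1+e^{-\lambda})/\lambda^2$, so $F_2(1)=2/e$ and $F_2(8/3)<0.489$. Thus $1\le\lambda\le8/3$. By \eqref{e:euler}, $G_2(\lambda)=\int\lambda e^{-\lambda y}\LL s$ with $s=(1-y)_+^2$. Here $\LL s=2y-\frac32y^2$ on $[0,1]$. For $y>1$ it equals $\int_0^1(1-w)^2/(y-w)\,dw$, which decreases to $0$. Applying Jensen's inequality to $1/(y-w)$ on the part $y>1$ gives
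\[ G_2(\lambda)\ge\frac2\lambda-\frac3{\lambda^2}+e^{-\lambda}\Bigl(\frac3{\lambda^2}+\frac1\lambda-\frac12+\frac{4\lambda}{9\lambda+12}\Bigr). \]
Hence $G_2(8/3)>0.369$. Also $G_2(1)\ge H_2(2/e)>0.372$.

A Laplace transform has at most as many positive zeros as the transformed function has sign changes \cite[Part Five, Chapter 1]{PS}. Since $\LL s-1/e$ has two sign changes, $G_2-1/e$ has at most two zeros. As $G_2$ tends to $0$ at both $0$ and $\infty$, one zero is below $1$ and the other is above $8/3$. So $G_2>1/e$ on $[1,8/3]$.
\end{proof}

\section{Solutions and applications}\label{s:sol}

\subsection{The optimal strategy}

Let $W$ be the probability of winning under optimal play.

\begin{theorem}\label{t:main}
Suppose that $x_{N-1}\le c^*x_N$, or that the game has a single reselection step. Then the game is strategically convex, and it is optimal to accept the first winnable prefix $p$ with $\Delta(p)\ge0$. Moreover,
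\[ W=\sum_{p\text{ winnable}}\max\bigl(0,\Delta(p)\bigr). \]
\end{theorem}
\begin{proof}
We first show that $\Delta(p)\ge0$ implies $\Delta(q)\ge0$ for every winnable extension $q$ of $p$. This is clear when $q$ has size $N$, as $d_N=1$.

Suppose $x_{N-1}\le c^*x_N$, so that $\beta\le\beta^*<12/5$. Theorem~\ref{t:early} handles all extensions of size at most $N-2$, winnable or not. Theorem~\ref{t:late} then handles the winnable ones of size $N-1$.

A one-step game has $x_{N-1}=0$ unless its step is $N-1$. In that remaining case, $Y_1,\dots,Y_{N-1}$ are identically distributed. So if $p$ has size $k\le N-2$, all its children have the same density. Splitting according to the child gives
\[ \Delta(p)=\sum_{q\ne\bar p}\Delta(q)-S(\bar p)=k\Delta(\bar p)-S(\bar p). \]
Thus $\Delta(p)\ge0$ again passes to all children.

The rest is the monotone case argument, as in \cite[Sections 4.3 and 6.1]{HJK}. Let $p$ be winnable. If $\Delta(p)<0$, then $S(p)<T^\circ(p)\le S^\circ(p)$. If $\Delta(p)\ge0$, then by downward induction on size, all proper winnable extensions of $p$ are positive. Hence $S^\circ(p)=T^\circ(p)\le S(p)$. So $p$ is positive exactly when $\Delta(p)\ge0$, which proves optimality and strategic convexity.

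In any play of the game, the records with positive prefixes form a final segment of the sequence of all records. The strategy wins exactly when this segment has one element. Give weight $1$ to the last record, $-1$ to the record before it (if any), and $0$ to the others. The total weight of the segment is then the indicator of a win. Its expectation is the sum of $S(p)-T^\circ(p)$ over positive $p$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $c>c^*$. For every sufficiently large $N$, there is a game with two reselection steps and $x_{N-1}=cx_N$ in which the look-ahead strategy is not optimal. There is also such a game that is not strategically convex.
\end{theorem}
\begin{proof}
Let $\beta=1+c$ and $\lambda_1=B^{-1}(\beta)$. By Lemma~\ref{l:const}, $U>0=V$ at $\lambda_1$. As $\lambda\to0$, we have $U\to-\rho/2$. By \eqref{e:cross}, there is $\lambda_2<\lambda_1$ at which $U=0>V$, and $U>0>V$ on $(\lambda_2,\lambda_1)$. So $U+\rho V$ is negative near $\lambda_2$ and positive near $\lambda_1$.

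Fix $\lambda\in(\lambda_2,\lambda_1)$ and put $I=N-2$. Take
\[ x_{N-2}=1-\beta\lambda/I,\qquad x_{N-1}=c\lambda/I,\qquad x_N=\lambda/I, \]
and let all other parameters be zero. Then $b_1=\dots=b_I=I/\lambda$. So for every $p\in\SN_I$, the function $I!\,f_p$ is the density of $M_I$. As $N\to\infty$, the distribution of $M_I$ converges to the exponential distribution of rate $\lambda$. Since $u$ and $v$ are bounded and continuous, \eqref{e:uv} gives
\[ I!\,\Delta(p)\to U>0,\qquad I!\,\Delta(\bar p)\to\rho V<0 . \]
For prefixes of size $N-1$ we have $S^\circ=T^\circ$. Hence, for large $N$, the prefix $\bar p$ is not positive, and $S^\circ(p)=T^\circ(p)-\Delta(\bar p)$. For winnable $p$, it follows that
\[ I!\,\bigl(S(p)-S^\circ(p)\bigr)\to U+\rho V . \]

If $\lambda$ is near $\lambda_1$, then $p$ is positive and $\bar p$ is not, so strategic convexity fails.

If $\lambda$ is near $\lambda_2$, then $\Delta(p)>0$ although rejecting $p$ is strictly better than accepting it. Choose $p$ to have records only in positions $1$ and $I$. If the look-ahead strategy rejects the first candidate, then it reaches $p$ with positive probability and makes the wrong move there. If it accepts the first candidate, then it does worse than always accepting the last one. Either way it is not optimal.
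\end{proof}

\subsection{The probability of winning}

Let $\omega_m$ be the optimal probability of winning the classical game with $m$ candidates. This sequence is nonincreasing, $\omega_1=1$, and $\omega_m=\max_{1\le r<m}\frac rm\sum_{i=r}^{m-1}\frac1i$ for $m\ge2$ \cite{GM}. Bounding the sum by $\frac1r+\log\frac mr$ gives $\omega_m\le1/e+1/m$.

\begin{theorem}\label{t:e}
In every reselect game, some positional strategy wins with probability greater than $1/e$, and
\[ \frac1e<W\le\frac1e+\frac1{Nx_N}. \]
\end{theorem}
\begin{proof}
Candidate $i$ is best with probability $\int_0^1(b_i-y)^{-1}\prod_j(1-y/b_j)\,dy$, which is nondecreasing in $i$. Hence $q_n\le\frac n{n-1}q_{n-1}$ for $n\ge2$. Since $q_N=1$, there is a least $n$ with $q_n>\ell_n$. If $n=1$, then $W_1=q_1>1/e$. Otherwise $\ell_n<q_n\le\frac n{n-1}\ell_{n-1}<1$. In particular $n<N$, and Lemmas~\ref{l:red} and \ref{l:window} give $W_n>1/e$.

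For the upper bound, tell the player in advance which candidates have depth at most $1$, and let $K\ge1$ be their number. These candidates rank above all the others. Their relative order is uniform and independent of the other depths. So the informed player faces the classical game with $K$ candidates, and
\begin{equation}\label{e:upper}
W\le\mathbb E[\omega_K]\le1/e+\mathbb E[1/K].
\end{equation}
Finally, $1/b_i\ge x_N$ for every $i$, so
\[ \mathbb E[1/K]=\int_0^1\mathbb E\bigl[(1-y)^{K-1}\bigr]dy=\int_0^1\prod_{i<N}(1-y/b_i)\,dy\le\frac1{Nx_N}. \qedhere \]
\end{proof}

\subsection{One-step games}

Now let $x_I=x$ and $x_N=1-x$, where $1\le I<N$. For a winnable prefix $p$ of size $k$, the value of $\Delta(p)$ is computed in \cite[Theorems 5.1 and 5.2]{HJK}, with no restriction on $I$. If $k>I$ and $j$ is the smallest value of $p$ after position $I$, then
\begin{equation}\label{e:one}
\Delta(p)=\sum_{h=0}^{j-1}\frac{x^h(1-x)^{I-h}}{h!\,(k-1-h)!\,(N-h)}\Bigl[1-\sum_{i=k-h}^{N-1-h}\frac1i\Bigr].
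\end{equation}
If $k\le I$, then $\Delta(p)$ is $(I-1)!/(k-1)!$ times
\begin{equation}\label{e:oneb}
\sum_{h=0}^{I-1}\frac{x^h(1-x)^{I-h}}{h!\,(I-1-h)!\,(N-h)}\Bigl[1-\sum_{i=k}^{I-1}\frac1i-\sum_{i=I-h}^{N-1-h}\frac1i\Bigr]-\frac{x^I}{I!\,(N-I)}.
\end{equation}
By Theorem~\ref{t:main}, these signs determine the optimal strategy for all $N$, $I$ and $x$. The following answers the three questions at the end of \cite{HJK}, in order.

\begin{corollary}
In the one-step games, the following hold.
\begin{enumerate}
\item For fixed $N$ and $I$, a prefix that is positive for some $x$ is positive for all smaller $x$. Thus the optimal transition positions are nondecreasing in $x$.
\item For all $x$ we have $W\le\omega_{N-I}$, and $W\to\omega_{N-I}$ as $x\to1$.
\item Fix $x\in(0,1)$. Let $N\to\infty$ with $I/N\to\theta$ and $k/N\to\kappa$, where $\theta,\kappa\in(0,1)$ are distinct. If $\kappa>\theta$, also let $j/N\to\iota$. Put
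\[ D=\begin{cases}\kappa-\frac1e-\bigl(1-\frac1e\bigr)\min(\iota,x\kappa)&\text{if }\kappa>\theta,\\[3pt] \kappa-\frac{1-x\theta}{e(1-x)}&\text{if }\kappa<\theta.\end{cases} \]
For large $N$, the corresponding winnable prefixes are positive if $D>0$, and not positive if $D<0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Divide \eqref{e:one} or \eqref{e:oneb} by $(1-x)^I$ to get a polynomial in $z=x/(1-x)$. The brackets are nonincreasing in $h$, so all nonnegative coefficients precede all negative ones. If none is negative, there is nothing to prove. Otherwise let the first negative one have degree $h_0$. Then $z^{-h_0}$ times the polynomial is nonincreasing for $z>0$, which proves the claim for positive $x$. The case $x=0$ follows by continuity.

(2) Here $K\ge N-I$, so the bound follows from \eqref{e:upper}. Playing the classical strategy on the last $N-I$ candidates shows that $W\ge x^I\omega_{N-I}$.

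(3) Apart from the factor $1/(N-h)\in[1/N,1]$, the weights in \eqref{e:one} are proportional to the binomial probabilities with parameters $k-1$ and $x$, restricted to $h<j$. Consecutive binomial probabilities have ratio $\frac{(k-1-h)x}{(h+1)(1-x)}$. So all but an exponentially small fraction of the weight has $h/N$ in any given neighborhood of $\xi=\min(\iota,x\kappa)$. The brackets are $O(\log N)$, so their weighted average tends to $1-\log\frac{1-\xi}{\kappa-\xi}$.

In \eqref{e:oneb}, the weight concentrates in the same way at $h/N=x\theta$. The last term is exponentially small relative to the total weight, and the average tends to $1-\log\frac{1-x\theta}{\kappa(1-x)}$. In both cases the limit has the sign of $D$.
\end{proof}

Some questions remain for games with several steps and $x_{N-1}>c^*x_N$. Theorem~\ref{t:e} applies to them, and it is still optimal to reject when $\Delta(p)<0$, but we have not determined their optimal strategies.
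\begin{itemize}
\item Which of these games are strategically convex?
\item How far can the look-ahead strategy fall below the optimal probability of winning?
\end{itemize}

\end{document}
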